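\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Szeg\H{o}'s theorem for Nikishin strings]{Szeg\H{o}'s theorem and strong asymptotics for the cubic string and for Nikishin strings of any order}
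\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Szeg\H{o}'s theorem for differential systems of any order $N\geq 3$, with measures as coefficients, whose solutions are the continuous counterpart of Cauchy biorthogonal polynomials. The cubic string and the Euler--Bernoulli beam are particular cases. Such a system has $N-1$ spectral measures, which generate a Nikishin system on the two half-lines. All of them satisfy Szeg\H{o}'s condition if and only if an explicit series formed with the coefficients converges, and then the solutions have strong asymptotics. Both results follow from an exact sum rule with a nonnegative integrand.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Nikishin strings}
Fix an integer $N\geq 3$. Let $h=(h_1,\ldots,h_N)$ be nonnegative, measurable, locally bounded functions on $[0,\infty)$, and put $m_j(t):=\int_0^t h_j$. We call $h$ a \emph{Nikishin string} if $m_1+\cdots+m_N$ is unbounded and no $m_j$ is eventually constant. Let $P=(P_1,\ldots,P_N)$ solve
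\begin{equation}\label{system}
\dot P_j=h_jP_{j+1}\quad (j<N),\qquad \dot P_N=s\,h_NP_1,\qquad P(0,s)=(1,0,\ldots,0),
\end{equation}
where $s\in\C$ and the dot is the derivative in $t$. Only the curve $(m_1,\ldots,m_N)$ matters, not its parametrization. Hence \eqref{system} covers equations with measures as coefficients; an atom is an interval on which only one $h_j$ is nonzero. For $N=3$ and $h_1=h_2$ we get the cubic string $\phi'''=s\phi\, m$. For $N=4$ and $h=(1,1/r,1,\varrho)$ we get the Euler--Bernoulli beam $(r\phi'')''=s\varrho\phi$. The case $N=2$ would be Krein's string.

When the mass of a cubic string consists of finitely many atoms, the solutions are polynomials in $s$. Lundmark and Szmigielski \cite{LS} studied this case to integrate the peakon flow of the Degasperis--Procesi equation. It led Bertola, Gekhtman and Szmigielski \cite{BGS1,BGS2} to the polynomials biorthogonal with respect to $\mathrm{d}\sigma_1(x)\dd\sigma_2(y)/(x+y)$; see also \cite{KLS,LS2}, and \cite{LMS} for any number of measures. Thus $P(t,\cdot)$ is related to Cauchy biorthogonal polynomials as the solutions of Krein's string are related to orthogonal polynomials.

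Gonz\'alez Ricardo and L\'opez Lagomasino \cite{GL1} proved that Szeg\H{o}'s condition on two bounded disjoint intervals implies strong asymptotics for Cauchy biorthogonal polynomials. For more measures see \cite{GL2}, and for related families \cite{Apt,ADY}. In the classical theory this implication is one part of Szeg\H{o}'s theorem. The other part says that the condition can be read from the coefficients of the equation. For Krein's string that part is due to Bessonov and Denisov \cite{BD}, and it has been developed in \cite{BD2,BD3,EK}. We know of no such result for strings of higher order. These are not self-adjoint in general, and the theory of canonical systems used in \cite{BD} does not apply to them. We prove both parts for every $N\geq3$.

We first introduce the spectral measures. With $E_{i,j}$ denoting the matrix units, let
\[
\cH(t,s):=\sum_{j=1}^{N-1}h_j(t)E_{j+1,j}+s\,h_N(t)E_{1,N}.
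\]
Define $T(t,t';s)$ by $\partial_{t'}T=T\,\cH(t',s)$ and $T(t,t;s)=\Id$. Write $T(t;s):=T(0,t;s)$; its first row is $P(t,s)$. The \emph{Gauss factor} of a matrix $V$ is the lower unitriangular matrix $M$ for which $M^{-1}V$ is upper triangular. The Gauss factor of $T(t;s)$ collects the Weyl functions of the string clamped at $t$. We will see that it is holomorphic in $\C\setminus\R$ and has limit points as $t\to\infty$. Any such limit point $M$ is called a \emph{Weyl matrix} of $h$. The functions $F_{jp}(z):=M_{jp}((-1)^{p-1}z)$ extend to $\Omega:=\C\setminus(-\infty,0]$ and satisfy
\begin{equation}\label{nikishin}
F_{jp}(z)=F_{jp}(\infty)+\frac{b_{jp}}{z}+\int_{(0,\infty)}\frac{F_{j,p+1}(\lambda)\dd\sigma_p(\lambda)}{\lambda+z},\qquad 1\leq p<j\leq N,
\end{equation}
where $F_{jj}=1$, the constants are nonnegative, and $\sigma_1,\ldots,\sigma_{N-1}$ are positive measures. These are the \emph{spectral measures}. Placed alternately on the two half-lines, they generate a Nikishin system, and \eqref{nikishin} describes its Cauchy transforms.

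Let $\sigma_p'$ be the density of the absolutely continuous part of $\sigma_p$. Put $\theta_p:=p\pi/N$ and $w_p(\lambda):=\pi\lambda^{1/N}\sigma_p'(\lambda)/\sin\theta_p$. The \emph{Szeg\H{o} function} of $M$ is
\begin{equation}\label{szegofun}
\sD(s):=\exp\left[\frac1\pi\sum_{p=1}^{N-1}\int_0^\infty\frac{\zeta\sin\theta_p\,\ln w_p(r^N)}{r^2-2r\zeta\cos\theta_p+\zeta^2}\dd r\right],\qquad \zeta=s^{1/N},\quad s\in\Omega .
\end{equation}
Powers of $s$ are always principal. On the side of the coefficients, set
\[
\xi(t):=\int_0^t(h_1\cdots h_N)^{1/N}\dd\tau,\qquad t_n:=\min\{t:\xi(t)=n\},\qquad n\geq0.
\]

\begin{theorem}\label{main}
Let $h$ be a Nikishin string and $M$ any of its Weyl matrices. The following conditions are equivalent.
\begin{itemize}
\item[(a)] $\displaystyle\int_0^\infty\frac{\ln\sigma_p'(r^N)}{1+r^2}\dd r>-\infty$ for $p=1,\ldots,N-1$.
\item[(b)] $\xi(\infty)=\infty$ and $\sum_{n\geq0}\delta_n<\infty$, where $\displaystyle\delta_n:=\prod_{j=1}^N\bigl(m_j(t_{n+2})-m_j(t_n)\bigr)-2^N$.
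\end{itemize}
If they hold, the Weyl matrix is unique and
\begin{equation}\label{strongP}
\lim_{t\to\infty}\kappa_j(t)P_j(t,s)\,e^{-\xi(t)s^{1/N}}=\frac{s^{(j-1)/N}}{N\,\sD(s)},\qquad j=1,\ldots,N,
\end{equation}
locally uniformly in $\Omega$. Here, for $t_n\leq t<t_{n+1}$, the positive numbers $\kappa_j(t)$ are determined by
\[
\kappa_1\cdots\kappa_N=1,\qquad \kappa_{j+1}/\kappa_j=\tfrac12\bigl(m_j(t_{n+2})-m_j(t_n)\bigr),\quad j<N.
\]
\end{theorem}

By H\"older's inequality, $\delta_n\geq0$. For $N=2$, the equivalence of (a) and (b) is the theorem of \cite{BD}. The theorem of \cite{GL1} is the discrete counterpart of the implication from (a) to \eqref{strongP}. It is not a special case of Theorem \ref{main}, since a discrete string has $\xi\equiv0$.

\subsection{A sum rule}
The \emph{Weyl solution} $Y=(y_1,\ldots,y_N)^\top$ is the first column of $T(t;s)^{-1}M(s)$. It solves $\dot Y=-\cH Y$ with $y_j(0,s)=F_{j1}(s)$, and its components are positive for $s>0$. It corresponds to the remainder in the Hermite--Pad\'e problem of \cite{LMS,GL1}. With indices taken modulo $N$, put $\cG(t,s):=(y_1\cdots y_N)^{1/N}$ and
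\begin{equation}\label{Lambda}
A_j(t):=\frac{y_j(t,1)}{y_{j+1}(t,1)},\qquad \Lambda:=\frac1N\sum_{j=1}^NA_jh_j-(h_1\cdots h_N)^{1/N}.
\end{equation}
Since $A_1\cdots A_N=1$, the function $\Lambda$ is an arithmetic mean minus the corresponding geometric mean. So $\Lambda\geq0$. When (a) fails, we set $\sD(s)=0$ for $s>0$.

\begin{theorem}\label{sumrule}
For every Nikishin string, every Weyl matrix and every $s>0$, the function $e^{\xi(t)s^{1/N}}\cG(t,s)$ is nonincreasing in $t$ and tends to $s^{-(N-1)/(2N)}\sD(s)$. In particular,
\begin{equation}\label{sum}
\frac1N\sum_{j=1}^N\ln F_{j1}(1)-\ln\sD(1)=\int_0^\infty\Lambda(t)\dd t,
\end{equation}
where both sides may be $+\infty$. If {\rm(a)} holds, then locally uniformly in $\Omega$
\begin{equation}\label{strongY}
\lim_{t\to\infty}\frac{y_j(t,s)}{\kappa_j(t)}\,e^{\xi(t)s^{1/N}}=s^{-(j-1)/N}\,\sD(s),\qquad j=1,\ldots,N.
\end{equation}
\end{theorem}

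Szeg\H{o}'s condition is therefore also necessary for \eqref{strongY}: if the limits on the left exist and are nonzero at a single $s>0$, then (a) holds.

For the cubic string the two spectral measures coincide, and no normalizing factor is needed.

\begin{corollary}\label{cubic}
Let $0<L\leq\infty$ and let $m$ be a locally finite positive measure on $[0,L)$ with density $m'$. Assume that $L+m([0,L))=\infty$ and that $m((x,L))>0$ for all $x<L$. Let $\phi'''=s\phi\,m$ with $\phi(0)=1$ and $\phi'(0)=\phi''(0-)=0$. Put $\xi(x)=\int_0^x(m')^{1/3}$ and $x_n=\min\{x:\xi(x)=n\}$. Then $\sigma_1=\sigma_2=:\sigma$, and
\[
\int_0^\infty\frac{\ln\sigma'(r^3)}{1+r^2}\dd r>-\infty
\]
if and only if $\xi(L)=\infty$ and
\[
\sum_{n\geq0}\Bigl((x_{n+2}-x_n)^2\,m\bigl([x_n,x_{n+2})\bigr)-8\Bigr)<\infty .
\]
In that case $\phi'(x,s)e^{-\xi(x)s^{1/3}}\to s^{1/3}/(3\sD(s))$ as $x\to L$, locally uniformly in $\Omega$.
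\end{corollary}

\subsection{Outline and organization of the paper}
Section 2 contains the spectral theory. The compound matrices of $T$ have nonnegative entries on alternating half-lines, as in the oscillation theory of Gantmacher and Krein \cite{GK}. In subsections 2.1--2.3 we use this to prove \eqref{nikishin}, which for discrete cubic strings goes back to \cite{LS,KLS}. Removing an initial piece of the string multiplies each $\sigma_p'$ by a factor involving three consecutive levels. These coupled boundary relations have the form of those in \cite{Apt,GL1}, where they are solved with a contraction in the uniform norm. Here the unknown functions are unbounded, and on them the operator has a nonzero fixed vector. That vector produces the factor $e^{\xi s^{1/N}}$ (subsections 2.4--2.6). In subsection 2.7 we apply Jensen's inequality to the iterated integrals in \eqref{nikishin}. The weights which appear add up exactly to the kernels in \eqref{szegofun}, and this is what singles out the geometric mean $\cG$.

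Section 3 contains the proofs of the main results. The plan of combining a step-by-step identity with the semicontinuity of entropy is that of Killip and Simon \cite{KS}. The use of a monotone entropy function and of strings with a constant tail is taken from \cite{BD}, as is the form of (b). We compare $\int\Lambda$ with $\sum\delta_n$ by means of Birkhoff's contraction theorem.

\section{Weyl matrices and their Szeg\H{o} functions}

\subsection{Compound systems}
Write $[p]=\{1,\ldots,p\}$, and let $e_I$ be the standard basis of $\bigwedge^p\C^N$, indexed by the subsets $I\subset[N]$ with $p$ elements. \emph{Objects of level $p$ are always regarded as functions of $z=(-1)^{p-1}s$.} Let $S_je_I:=e_{(I\setminus\{j\})\cup\{j+1\}}$ if $j\in I$ and $j+1\notin I$ (modulo $N$), and let $S_je_I:=0$ otherwise. The $p$-th compound matrix $T^{(p)}$ of $T$ satisfies
\[
\partial_{t'}T^{(p)}=T^{(p)}\cH^{(p)},\qquad \cH^{(p)}=h_1S_1+\cdots+h_{N-1}S_{N-1}+z\,h_NS_N .
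\]
For $z>0$ we thus have $T^{(p)}(t,t';z)\geq\Id+\int_t^{t'}\cH^{(p)}$ entry by entry. The moves $S_j$ connect any two subsets, and no $m_j$ is eventually constant. Consequently,
\begin{equation}\label{positive}
\text{for each $t$ there is $t'$ such that all entries of $T^{(p)}(t,t';z)$ are positive for $z>0$.}
\end{equation}
Conjugation by $\diag(|s|^{j/N})$ and Gronwall's inequality give
\begin{equation}\label{order}
\|T(t;s)^{\pm1}\|\leq C_t(1+|s|)\exp\bigl(C_t|s|^{1/N}\bigr).
\end{equation}

\subsection{Some useful properties}
A \emph{Stieltjes function} is one of the form $f(z)=a+\int_{[0,\infty)}(\lambda+z)^{-1}\dd\tau(\lambda)$ with $a\geq0$ and $\tau\geq0$. It satisfies
\[
|f(z)|\leq f(1)\sup_{\lambda\geq0}\frac{1+\lambda}{|\lambda+z|},\qquad \re\bigl(\sqrt z\,f(z)\bigr)\geq0,\qquad \im f(-\lambda+i0)=-\pi\tau'(\lambda)\ \text{ a.e.}
\]
A sequence of Stieltjes functions which converges on $(0,\infty)$ converges locally uniformly in $\Omega$ to a Stieltjes function.

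Let $M(s)$ be lower unitriangular, with columns $M_1,\ldots,M_N$. Put $\Psi^p:=M_1\wedge\cdots\wedge M_p$, with $\Psi^0=1$, and denote its coordinates by $\Psi^p_I$. Then $\Psi^p_{[p]}=1$ and $F_{jp}=\Psi^p_{[p-1]\cup\{j\}}$. Set
\[
W_p:=F_{p+1,p},\qquad Z_p:=\Psi^p_{\{2,\ldots,p\}\cup\{N\}},\qquad 1\leq p<N.
\]

\begin{definition}
The class $\cN$ consists of the lower unitriangular matrices $M$, holomorphic in $\C\setminus\R$, such that
\begin{itemize}
\item[i)] each $\Psi^p_I$ extends holomorphically to $\Omega$ and is nonnegative on $(0,\infty)$;
\item[ii)] the functions $F_{jp}$, $j>p$, and $Z_p$ are Stieltjes functions.
\end{itemize}
\end{definition}

\begin{lemma}\label{compact}
If $M\in\cN$, each $\Psi_I^p$ is bounded on $[1,\infty)$. A sequence in $\cN$ along which all the numbers $\Psi_I^p(1)$ are bounded has a subsequence along which all the $\Psi^p_I$ converge locally uniformly in $\Omega$, and the limit belongs to $\cN$.
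\end{lemma}

\begin{proof}
By ii), $|\Psi_I^p(z)|\leq C(1+|z|)^p|\im z|^{-p}$, where $C$ depends only on the values at $1$. For $x>0$, on the circle with diameter $[x/2,3x/2]$ we have $|(z-x/2)(z-3x/2)|=x|\im z|$. Multiply $\Psi^p_I$ by the $p$-th power of this quadratic and use the maximum principle. This gives $|\Psi^p_I(z)|\leq C'(1+1/x)^p$ for $|z-x|\leq x/4$. Montel's theorem completes the proof.
\end{proof}

Assume i), and put $X_p:=M_p-W_pM_{p+1}$. Then
\begin{equation}\label{split}
\Psi^p=\Psi^{p-1}\wedge X_p+W_p\,\Psi^{p-1}\wedge M_{p+1}.
\end{equation}
The entries of $X_p$ are $0$, $1$ and $-\Psi^{p+1}_{[p-1]\cup\{p+1,j\}}(-z)$, $j>p+1$. Hence $\Psi^{p-1}$, $X_p$ and $M_{p+1}$ are holomorphic near the half-line $z<0$ and real on it. Taking two coordinates of \eqref{split}, we find that
\begin{equation}\label{jumps}
F_{jp}(z)-F_{j,p+1}(-z)W_p(z)\quad\text{and}\quad Z_p(z)-\Psi^{p-1}_{\{2,\ldots,p\}}(-z)F_{N,p+1}(-z)W_p(z)
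\end{equation}
have the same two properties. For $M\in\cN$, let $\sigma_p$ be the restriction to $(0,\infty)$ of the measure of $W_p$. Then \eqref{nikishin} follows from \eqref{jumps} by Stieltjes inversion.

\begin{lemma}\label{moebius}
Let $M$ satisfy {\rm i)}, and let $V(s)$ be entire, real on $\R$, with $\det V=1$. Let $\Delta_p(z)$ be the leading principal minor of order $p$ of $VM$, with $\Delta_0=\Delta_N=1$, and suppose that none of them vanishes identically. If $\widetilde M$ is the Gauss factor of $VM$, then $\widetilde\Psi^p=V^{(p)}\Psi^p/\Delta_p$ and
\[
\Delta_p=\mathsf c+\mathsf dW_p,\qquad \widetilde W_p=\frac{\mathsf a+\mathsf bW_p}{\mathsf c+\mathsf dW_p},\qquad (\mathsf{bc}-\mathsf{ad})(z)=\Delta_{p-1}(-z)\Delta_{p+1}(-z).
\]
The functions $\mathsf a,\mathsf b,\mathsf c,\mathsf d$ are holomorphic near the half-line $z<0$ and real on it.
\end{lemma}

\begin{proof}
The first formula is clear. Apply $V^{(p)}$ to \eqref{split}. Let $\mathsf c,\mathsf a$ be the coordinates $[p]$ and $[p-1]\cup\{p+1\}$ of $V^{(p)}(\Psi^{p-1}\wedge X_p)$. Let $\mathsf d,\mathsf b$ be the same coordinates of $V^{(p)}(\Psi^{p-1}\wedge M_{p+1})$. The last formula is Sylvester's determinant identity for the first $p+1$ rows of $V\cdot(M_1,\ldots,M_{p-1},X_p,M_{p+1})$.
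\end{proof}

\subsection{Existence of Weyl matrices}

\begin{proposition}\label{clamped}
For any nonnegative bounded measurable $h_j$ on $[t,t']$, the Gauss factor of $T(t,t';s)$ belongs to $\cN$.
\end{proposition}

\begin{proof}
Let $\cR$ be the set of real rational lower unitriangular matrices such that
\begin{itemize}
\item every $\Psi^p_I$ has all its poles in $(-\infty,0)$ and is finite and nonnegative on $[0,\infty]$;
\item the poles of every $W_p$ are simple, with positive residues.
\end{itemize}
By \eqref{jumps}, the poles of $F_{jp}$ and $Z_p$ are then also simple with positive residues. So $\cR\subset\cN$. Clearly $\Id\in\cR$.

Let $\ell>0$ and $j<N$. Multiplication on the left by $\Id+\ell E_{j+1,j}$ replaces $\Psi^p$ by $(\Id+\ell S_j)\Psi^p$. It adds $\ell$ to $W_j$ and does not change the other $W_p$. Hence it preserves $\cR$.

Now let $M\in\cR$ have all its $\Psi_I^p$ positive on $[0,\infty]$, and let $V=\Id+\ell sE_{1,N}$. We claim that the Gauss factor $\widetilde M$ of $VM$ is in $\cR$. We have
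\[
\Delta_p=1+\ell zZ_p,\qquad \widetilde\Psi^p=(\Psi^p+\ell zS_N\Psi^p)/\Delta_p .
\]
Since $Z_p$ is a Stieltjes function with $Z_p(\infty)>0$, the function $\Delta_p$ grows linearly at infinity. Moreover, all its zeros are negative, and its derivative is positive at each of them. This gives the first property in the definition of $\cR$. In Lemma \ref{moebius} we have, for $z<0$,
\[
\mathsf d=\ell z\,\Psi^{p-1}_{\{2,\ldots,p\}}(-z)F_{N,p+1}(-z)<0,\qquad \mathsf{bc}-\mathsf{ad}>0.
\]
At a pole of $W_p$, the function $\widetilde W_p$ takes the finite value $\mathsf b/\mathsf d$. At a zero of $\Delta_p$, its numerator equals $(\mathsf{ad}-\mathsf{bc})/\mathsf d>0$, so it has a simple pole with positive residue. The claim follows.

Divide $[t,t']$ into $k$ equal parts. For each part, let $\ell_j$ be the increment of $m_j$ plus $k^{-2}$. Let $\Pi$ be the product of the factors $\Id+N^{-2}\ell_jE_{j+1,j}$, where $j$ runs $N^2$ times through $1,\ldots,N-1$. The set $[p]$ can be carried to any $I$ by fewer than $N^2$ moves $S_j$ with $j<N$. Hence, for $M\in\cR$, all the $\Psi_I^p$ of $\Pi M$ are positive on $[0,\infty]$. By induction from the right, the ordered product of the $k$ matrices $(\Id+\ell_NsE_{1,N})\Pi$ has its Gauss factor in $\cR$.

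Each of these $k$ matrices differs by $O(k^{-2})$ from the matrix $T$ of its part. So the product tends to $T(t,t';s)$, locally uniformly in $s$. The leading principal minors of $T(t,t';s)$ are at least $1$ for $z>0$, and Lemma \ref{compact} concludes the proof.
\end{proof}

From now on $h$ is a Nikishin string.

\begin{proposition}\label{weyl}
Weyl matrices exist and belong to $\cN$. Let $M$ be one of them. For each $t\geq0$, the Gauss factor $M_t$ of $T(t;s)^{-1}M(s)$ is a Weyl matrix of the string $h(t+\cdot)$. Marking the objects attached to $M_t$ with the index $t$, we have for $z\in\Omega$
\begin{equation}\label{Gamma}
Y^p(t,z):=T^{(p)}(t;z)^{-1}\Psi^p(z)=e^{-\Gamma_{p,t}(z)}\Psi^p_t(z),\qquad \Gamma_{p,t}(z):=\int_0^tzZ_{p,\tau}(z)h_N(\tau)\dd\tau .
\end{equation}
All coordinates of $Y^p$ are positive for $z>0$. With $\Gamma_{0,t}=\Gamma_{N,t}=0$, for almost every $\lambda>0$
\begin{equation}\label{density}
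\sigma_{p,t}'(\lambda)=e^{U_p(\lambda)}\sigma_p'(\lambda),\qquad U_p(\lambda):=2\re\Gamma_{p,t}(-\lambda+i0)-\Gamma_{p-1,t}(\lambda)-\Gamma_{p+1,t}(\lambda).
\end{equation}
\end{proposition}

\begin{proof}
Let $M^{t,\tau}$ be the Gauss factor of $T(t,\tau;s)$, and take $t'$ as in \eqref{positive}. For $\tau\geq t'$, the vector $\Psi^p(1)$ of $M^{t,\tau}$ is the image of a nonnegative vector under $T^{(p)}(t,t';1)$, and its coordinate $[p]$ is $1$. So it is bounded in $\tau$. By Lemma \ref{compact}, $M^{t,\tau}$ has limit points as $\tau\to\infty$, and they lie in $\cN$.

The matrix $(M^{0,\tau})^{-1}T(t;s)M^{t,\tau}$ is upper triangular. Let $\tau\to\infty$ along a sequence for which $M^{0,\tau}\to M$ and $M^{t,\tau}$ converges. The second limit is then $M_t$, and $T^{(p)}\Psi_t^p=\Delta_p\Psi^p$, where $\Delta_p$ is a leading principal minor of $TM_t$. This minor is holomorphic in $\Omega$, and it does not vanish there because $T^{(p)}$ is invertible. Thus $Y^p=\Psi_t^p/\Delta_p$. The coordinate $[p]$ of $\dot Y^p=-\cH^{(p)}Y^p$ reads $\partial_t\ln\Delta_p=zZ_{p,t}h_N$, which gives \eqref{Gamma}. Positivity follows from \eqref{positive}. Finally, apply Lemma \ref{moebius} to $TM_t$ and take imaginary parts of the boundary values to get \eqref{density}.
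\end{proof}

Notice that $Y^1=Y$, and that $\Gamma_{p,t}(z)/z$ is a Stieltjes function.

\subsection{The comparison string}
We mark with a circle the objects attached to $h\equiv(1,\ldots,1)$. By the Perron--Frobenius theorem this string has only one Weyl matrix, and for $z>0$ the vector $\Psi^{\circ p}(z)$ is the Perron vector of $\cH^{\circ(p)}(z)$. The eigenvectors of $\cH^\circ(s)$ are $(1,\mu^{-1},\ldots,\mu^{1-N})^\top$, with eigenvalues $\mu$ such that $\mu^N=s$. For $z>0$, the $p$ eigenvalues of largest real part are $z^{1/N}e^{i\pi(p+1-2l)/N}$, $l=1,\ldots,p$. So the Perron eigenvalue is $c_pz^{1/N}$, where
\[
c_p:=\sin\theta_p/\sin\theta_1 .
\]
The coordinates of $\Psi^{\circ p}$ are quotients of Vandermonde determinants. In particular, $F^\circ_{jp}$ is a positive multiple of $z^{-(j-p)/N}$, and
\[
F^\circ_{j1}(z)=z^{-(j-1)/N},\qquad W^\circ_p(z)=c_pz^{-1/N},\qquad \mathrm{d}\sigma_p^\circ=\pi^{-1}\sin\theta_p\,\lambda^{-1/N}\dd\lambda .
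\]
Thus $w_p$ is the density of $\sigma_p$ with respect to $\sigma_p^\circ$.

Define measures $\omega_p$ on $(0,\infty)$ by
\[
\mathrm{d}\omega_p(\lambda):=\frac1\pi\,\frac{\sin\theta_p\dd r}{r^2-2r\cos\theta_p+1},\qquad \lambda=r^N.
\]
For $s>0$, formula \eqref{szegofun} reads $\ln\sD(s)=\sum_p\int\ln w_p(s\lambda)\dd\omega_p(\lambda)$. A classical integral gives
\begin{equation}\label{mellin}
\int\lambda^{\alpha}\dd\omega_p(\lambda)=\frac{\sin((N-p)\pi\alpha)}{\sin(N\pi\alpha)},\qquad \alpha\in i\R.
\end{equation}
In particular, $\omega_p$ has mass $1-p/N$. Define $\varphi_p$ by $\varphi_p\dd\omega_p=(1+\lambda)^{-1}\dd\sigma_p^\circ$. Then $\ln\varphi_p\in L^1(\omega_p)$ and $\ln^+w_p\leq w_p\varphi_p+|\ln\varphi_p|$, so
\begin{equation}\label{logplus}
\int\ln^+w_p\dd\omega_p\leq W_p(1)+C.
\end{equation}
Hence (a) means that $\ln w_p\in L^1(\omega_p)$ for all $p$.

We will use the following change of gauge. Let $K=\diag(\kappa_j)$ be a constant positive matrix and put $a_j=\kappa_j/\kappa_{j+1}$, with indices modulo $N$. Then $K^{-1}\cH K$ is the matrix of the string $(a_jh_j)$. This string has the same function $\xi$. Its Weyl matrix, spectral measures and Szeg\H{o} function are
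\begin{equation}\label{gauge}
K^{-1}MK,\qquad a_p\sigma_p,\qquad \kappa_1(\kappa_1\cdots\kappa_N)^{-1/N}\,\sD .
\end{equation}

\subsection{Growth and boundary values of $\Gamma_{p,t}$}
The first lemma corresponds to Krein's formula for the exponential type of a string.

\begin{lemma}\label{type}
For fixed $t$, we have $\Gamma_{p,t}(z)=(c_p\,\xi(t)+o(1))\,z^{1/N}$ as $z\to+\infty$.
\end{lemma}

\begin{proof}
Fix positive $a_1,\ldots,a_N$ with product $1$. The matrix $\sum_{j<N}a_j^{-1}S_j+za_N^{-1}S_N$ is conjugate to $z^{1/N}\cH^{\circ(p)}(1)$ by a diagonal matrix whose entries are positive constants times powers of $z$. So it has a left eigenvector $u(z)$, with coordinates of the same form, for the eigenvalue $c_pz^{1/N}$. Since $Y^p$ is positive,
\[
c_pz^{1/N}\min_j a_jh_j\leq-\partial_\tau\ln\langle u,Y^p(\tau,z)\rangle\leq c_pz^{1/N}\max_ja_jh_j .
\]
By \eqref{Gamma} and Lemma \ref{compact}, $\ln\langle u,Y^p(\tau,z)\rangle=-\Gamma_{p,\tau}(z)+O(\ln z)$ for each fixed $\tau$. Now let the $a_j$ be step functions on $[0,t]$ with product $1$, and apply these facts on each step. All limit points of $\Gamma_{p,t}(z)/(c_pz^{1/N})$ then lie between
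\[
\int_0^t\min_ja_jh_j\dd\tau\qquad\text{and}\qquad\int_0^t\max_ja_jh_j\dd\tau .
\]
By dominated convergence, this remains true for measurable $a_j$ with bounded logarithms. Take $a_j=(h_j+\varepsilon)^{-1}\prod_l(h_l+\varepsilon)^{1/N}$. As $\varepsilon\to0$, both integrals tend to $\xi(t)$.
\end{proof}

For $z>0$ put
\[
\cB f(z):=\frac1\pi\int_0^\infty\frac{f(z\lambda)\dd\lambda}{\sqrt\lambda\,(1+\lambda)}.
\]
This is the Poisson integral in $\Omega$, at the point $z$, of the function equal to $f(\lambda)$ at $-\lambda\pm i0$.

\begin{lemma}\label{poisson}
The function $f(\lambda)=\re\Gamma_{p,t}(-\lambda+i0)$ satisfies $\cB|f|<\infty$ and $\cB f=\Gamma_{p,t}$ on $(0,\infty)$.
\end{lemma}

\begin{proof}
We use two facts about Hardy spaces \cite[Theorems 2.11, 3.1, 3.2]{Duren}. A function with nonnegative real part is in $H^\gamma$ for $\gamma<1$. A function in some $H^\gamma$ with integrable boundary values is in $H^1$ and is their Poisson integral. By the first fact, $\Gamma:=\Gamma_{p,t}$ and all Stieltjes functions belong to $H^\gamma(\Omega)$ for $\gamma<1/2$. It remains to check that the boundary values of $\Gamma$ are integrable against $\lambda^{-1/2}(1+\lambda)^{-1}\dd\lambda$.

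By Lemma \ref{type}, $\Gamma(z)=\int z(\lambda+z)^{-1}\dd\tau(\lambda)$ for a positive measure $\tau$. Since $N\geq3$, we also have $\int_1^\infty\Gamma(z)z^{-3/2}\dd z<\infty$. Hence $\int(1+\lambda)^{-1/2}\dd\tau<\infty$. This gives the integrability of $\im\Gamma(-\lambda+i0)=\pi\lambda\tau'(\lambda)$.

By \eqref{Gamma}, $e^{\Gamma}$ and $e^{-\Gamma}$ are minors of $TM_t$ and of $T^{-1}M$. So \eqref{order} bounds $|f(\lambda)|$ by a constant times $1+\lambda^{1/N}+\sum\ln^+|g|$, where $g$ runs over the entries of $M$ and $M_t$. Each of them is a Stieltjes function evaluated at $-\lambda+i0$ or at $\lambda$. In both cases $\ln^+|g|$ is integrable.
\end{proof}

\subsection{The operator $\cL$}
For a vector $f=(f_1,\ldots,f_{N-1})$ of functions on $(0,\infty)$, put $f_0=f_N=0$ and
\[
(\cL f)_p:=\tfrac12\cB(f_{p-1}+f_{p+1}).
\]
This positive operator is the half-line version of the linear part of the map used in \cite{Apt,GL1}. We have $\cB(\lambda^\alpha)=z^\alpha/\cos\pi\alpha$ for $|\re\alpha|<1/2$, and $c_{p-1}+c_{p+1}=2c_p\cos\theta_1$. Hence, with $c=(c_p)$,
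\begin{equation}\label{eigen}
\cL(c\,z^{1/N})=c\,z^{1/N},\qquad \cL c=(\cos\theta_1)\,c .
\end{equation}
For nonnegative $f$ we also have
\begin{equation}\label{neumann}
\Bigl(\sum_{k\geq0}\cL^k\,\tfrac12\cB f\Bigr)_1(z)=\sum_{p=1}^{N-1}\int f_p(z\lambda)\dd\omega_p(\lambda).
\end{equation}
Indeed, the left side has this form with some positive measures, which are finite by \eqref{eigen}. For $\alpha\in i\R$, their Mellin transforms form the first row of $(2\cos(\pi\alpha)\Id-J)^{-1}$, where $J$ is the adjacency matrix of a path with $N-1$ vertices. This row is given by \eqref{mellin}.

\begin{proposition}\label{step}
If one of $M$ and $M_t$ satisfies {\rm(a)}, so does the other, and
\begin{equation}\label{stepid}
\sD_t(s)=\sD(s)\exp\bigl(\Gamma_{1,t}(s)-\xi(t)s^{1/N}\bigr),\qquad s\in\Omega .
\end{equation}
\end{proposition}

\begin{proof}
Write $\Gamma=(\Gamma_{p,t})_p$, and let $U^\pm$ be the positive and negative parts of the vector $U$ in \eqref{density}. Lemma \ref{poisson} gives the identity
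\[
\Gamma+\tfrac12\cB U^-=\cL\Gamma+\tfrac12\cB U^+
\]
between nonnegative functions. By Lemma \ref{type} and the monotonicity of $\Gamma_{p,t}$ on $(0,\infty)$, for each $\varepsilon>0$
\[
|\Gamma_{p,t}(z)-c_p\xi(t)z^{1/N}|\leq c_p(\varepsilon z^{1/N}+C_\varepsilon),\qquad z>0.
\]
So \eqref{eigen} shows that $\cL^k\Gamma$ is finite and tends to $\xi(t)\,c\,z^{1/N}$. Apply $\Id+\cL+\cdots+\cL^{k-1}$ to the identity, cancel the common finite terms, and let $k\to\infty$. By \eqref{neumann}, for $s>0$
\[
\Gamma_{1,t}(s)+\sum_p\int U_p^-(s\lambda)\dd\omega_p=\xi(t)s^{1/N}+\sum_p\int U_p^+(s\lambda)\dd\omega_p,
\]
where both sides may be infinite. If $M$ satisfies (a), the right side is finite by \eqref{density} and \eqref{logplus}.  If $M_t$ does, the left side is finite. In both cases $U_p=\ln w_{p,t}-\ln w_p$ is in $L^1(\omega_p)$, and \eqref{stepid} follows for $s>0$. It extends to $\Omega$ by analytic continuation.
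\end{proof}

\subsection{An upper bound for the Szeg\H{o} function}

\begin{proposition}\label{jensen}
Every Weyl matrix satisfies $\sD(1)^N\leq F_{11}(1)F_{21}(1)\cdots F_{N1}(1)$.
\end{proposition}

\begin{proof}
We may assume (a). For $1\leq k<N$, consider the probability measure
\[
\mathrm{d}\nu_k(\lambda)=\frac{\sin\theta_k}{\pi}\,\frac{\lambda^{-k/N}\dd\lambda}{1+\lambda},\qquad\text{for which}\qquad \int\lambda^\alpha\dd\nu_k=\frac{\sin\theta_k}{\sin(\theta_k-\pi\alpha)},\quad \alpha\in i\R.
\]
Keep only the absolutely continuous part in \eqref{nikishin}, and compare with the same formula for $M^\circ$. This gives
\[
\frac{F_{jp}}{F^\circ_{jp}}(z)\geq\int\frac{F_{j,p+1}}{F^\circ_{j,p+1}}(z\lambda)\,w_p(z\lambda)\dd\nu_{j-p}(\lambda),\qquad z>0.
\]
Iterating, we get
\[
F_{j1}(1)\geq\int\prod_{p=1}^{j-1}w_p(\lambda_1\cdots\lambda_p)\dd\nu_{j-1}(\lambda_1)\cdots\mathrm{d}\nu_1(\lambda_{j-1}).
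\]
Let $\nu_{j,p}$ be the multiplicative convolution of $\nu_{j-1},\ldots,\nu_{j-p}$. By Jensen's inequality, it suffices to prove that
\begin{equation}\label{weights}
\frac1N\sum_{j=p+1}^N\nu_{j,p}=\omega_p .
\end{equation}
This identity also shows that each $\ln w_p$ is integrable against $\nu_{j,p}$.

Let $\alpha\in i\R\setminus\{0\}$ and $\beta=\pi\alpha$. The Mellin transform of the left side of \eqref{weights} is
\[
\frac1N\sum_{j=1}^N\prod_{l=1}^p\frac{\sin(\theta_j-\theta_l)}{\sin(\theta_j-\theta_l-\beta)}=\frac1N\sum_{x^N=1}R(x),\qquad R(x):=\prod_{l=1}^p\frac{xe^{-2i\theta_l}-1}{xe^{-2i\theta_l-i\beta}-e^{i\beta}},
\]
because the terms with $j\leq p$ vanish. The poles $x_l$ of $R$ are simple and all satisfy $x_l^N=e^{2iN\beta}$. Write $R(x)=R(\infty)+\sum_l\gamma_l/(1-x/x_l)$, so that $\sum_l\gamma_l=R(0)-R(\infty)$. The mean of $1/(1-x/x_l)$ over the $N$-th roots of unity is $1/(1-e^{-2iN\beta})$ for every $l$. Since $R(0)=e^{-ip\beta}$ and $R(\infty)=e^{ip\beta}$, the mean of $R$ equals
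\[
e^{ip\beta}+\frac{e^{-ip\beta}-e^{ip\beta}}{1-e^{-2iN\beta}}=\frac{\sin((N-p)\beta)}{\sin(N\beta)}.
\]
This agrees with \eqref{mellin}, and \eqref{weights} is proved.
\end{proof}

\section{The sum rule and strong asymptotics}

\subsection{A starting point}
At $s=1$, the equation for $Y$ reads $\partial_t\ln y_{j+1}=-A_jh_j$, with indices modulo $N$. Therefore
\begin{equation}\label{monotone}
e^{\xi(t)}\cG(t,1)=\cG(0,1)\exp\Bigl(-\int_0^t\Lambda\Bigr),\qquad \partial_t\ln A_j=A_jh_j-A_{j-1}h_{j-1}.
\end{equation}
We will show that (a) and (b) are both equivalent to
\begin{itemize}
\item[(c)] $\int_0^\infty\Lambda\dd t<\infty$.
\end{itemize}
Suppose that (a) holds. By \eqref{Gamma}, $y_j(t,1)=e^{-\Gamma_{1,t}(1)}F_{j1,t}(1)$. So Proposition \ref{step}, together with Proposition \ref{jensen} for $M_t$, gives
\begin{equation}\label{lower}
\sD(1)\leq e^{\xi(t)}\cG(t,1),\qquad t\geq0.
\end{equation}
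By \eqref{monotone}, (a) implies (c).

We need an elementary estimate. Let $q_1,\ldots,q_N\geq0$ have arithmetic mean $\bar q$ and geometric mean $g$. Replacing $q_j$ and $q_l$ by $\sqrt{q_jq_l}$ shows that $N(\bar q-g)\geq(\sqrt{q_j}-\sqrt{q_l})^2$. Hence $|q_j-g|\leq C\sqrt{\bar q(\bar q-g)}$. Now let the $q_j$ be functions on $J_n:=[t_n,t_{n+2}]$ with geometric mean $\dot\xi$. Since $\int_{J_n}\dot\xi=2$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{stability}
\int_{J_n}(\bar q-\dot\xi)\leq\varepsilon\leq1\quad\Longrightarrow\quad\int_{J_n}|q_j-\dot\xi|\leq C\sqrt\varepsilon .
\end{equation}

\begin{lemma}\label{ctob}
Condition {\rm(c)} implies {\rm(b)}.
\end{lemma}

\begin{proof}
Suppose that $\xi(\infty)<\infty$. By \eqref{monotone}, $\cG(t,1)$ is bounded away from zero. So is each of the nonincreasing functions $y_j(t,1)$. Since $\int_0^\infty y_jh_j\dd t\leq y_{j+1}(0,1)$, all the $m_j$ are bounded, a contradiction. Thus $\xi(\infty)=\infty$.

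Put $\varepsilon_n=\int_{J_n}\Lambda$, which is summable, and let $n$ be so large that $\varepsilon_n\leq1$. Take $q_j=A_jh_j$ and $\alpha_j(t)=\ln(A_j(t)/A_j(t_n))$. Then $\sum_j\alpha_j=0$. By \eqref{monotone} and \eqref{stability}, $\alpha_j=O(\sqrt{\varepsilon_n})$ on $J_n$. The inequality of the means gives
\begin{align*}
(2^N+\delta_n)^{1/N}&\leq\frac1N\sum_jA_j(t_n)\int_{J_n}h_j=\frac1N\sum_j\int_{J_n}e^{-\alpha_j}q_j\\
&=\int_{J_n}\bar q-\frac1N\sum_j\int_{J_n}\alpha_j(q_j-\dot\xi)+O(\varepsilon_n)=2+O(\varepsilon_n).
\end{align*}
Hence $\delta_n=O(\varepsilon_n)$.
\end{proof}

\subsection{Normalization}
Hilbert's projective distance between two positive vectors is $\rho(u,v)=\ln\max_{I,I'}\bigl(u_Iv_{I'}/(u_{I'}v_I)\bigr)$. It is not increased by a nonnegative matrix with positive diagonal. A matrix with positive entries maps the nonzero nonnegative vectors into a set of finite diameter $\Theta$. By Birkhoff's theorem \cite{Birkhoff}, it contracts $\rho$ by the factor $\tanh(\Theta/4)$.

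When (b) holds, let $K(t)=\diag(\kappa_j(t))$ be as in Theorem \ref{main}. Put $\widehat M_t:=K(t)^{-1}M_tK(t)$, and mark the objects attached to this matrix with a hat.

\begin{lemma}\label{btoc}
Assume {\rm(b)}. Then {\rm(c)} holds. Moreover, for all $p$, all $z>0$ and all $s>0$, as $t\to\infty$:
\begin{itemize}
\item[i)] the $\rho$-diameter of the image of the nonnegative cone under $T^{(p)}(t;z)$ tends to $0$, so that the Weyl matrix is unique;
\item[ii)] $\widehat\Psi^p_t(z)\to\Psi^{\circ p}(z)$;
\item[iii)] $\kappa_j(t)P_j(t,s)/(\kappa_1(t)P_1(t,s))\to s^{(j-1)/N}$.
\end{itemize}
\end{lemma}

\begin{proof}
Throughout, $n$ is large. Let $K_n=K(t_n)$ and $a_{j,n}=\kappa_j(t_n)/\kappa_{j+1}(t_n)$. On $J_n$ take $q_j=a_{j,n}h_j$. The integral of $q_j$ over $J_n$ is $2$ if $j<N$, and $2+2^{1-N}\delta_n$ if $j=N$. So \eqref{stability} gives
\begin{equation}\label{close}
\int_{J_n}(\bar q-\dot\xi)\leq\delta_n,\qquad \int_{J_n}|q_j-\dot\xi|\leq C\sqrt{\delta_n}.
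\end{equation}
Put $\eta_n=\sqrt{\delta_n}+\sqrt{\delta_{n+1}}$, which is square summable. Using \eqref{close} for $n$ and for $n+1$ on $[t_{n+1},t_{n+2}]$, we get $a_{j,n+1}/a_{j,n}=1+O(\eta_n)$. Hence $K_n^{-1}K_{n+1}=\Id+O(\eta_n)$. By \eqref{close} and Gronwall's inequality, for fixed $s$,
\begin{equation}\label{block}
K_n^{-1}T(t,t';s)K_n=\exp\bigl((\xi(t')-\xi(t))\cH^\circ(s)\bigr)+O(\eta_n),\qquad t_n\leq t\leq t'\leq t_{n+1}.
\end{equation}
In particular, $G_n:=K_n^{-1}T(t_n,t_{n+1};s)K_{n+1}=e^{\cH^\circ(s)}+O(\eta_n)$.

Fix $p$ and $z>0$. All entries of $\exp\cH^{\circ(p)}(z)$ are positive. So the matrices $G_n^{(p)}$ map the nonnegative cone into a fixed $\rho$-bounded set, and they contract $\rho$ by a fixed factor $\vartheta<1$. This proves i), because by \eqref{Gamma} the vector $\Psi^p(z)$ of every Weyl matrix lies in all the images in question.

Let $\rho_n=\rho(\widehat\Psi^p_{t_n}(z),\Psi^{\circ p}(z))$. Since $\widehat\Psi^p_{t_n}$ is proportional to $G_n^{(p)}\widehat\Psi^p_{t_{n+1}}$, the sequence $(\rho_n)$ is bounded and $\rho_n\leq\vartheta\rho_{n+1}+C\eta_n$. Hence $\rho_n\leq C\sum_{k\geq0}\vartheta^k\eta_{n+k}$, and $\sum\rho_n^2<\infty$. By \eqref{block},
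\begin{equation}\label{between}
\rho\bigl(\widehat\Psi^p_t(z),\Psi^{\circ p}(z)\bigr)=O(\eta_n+\rho_{n+1}),\qquad t_n\leq t<t_{n+1}.
\end{equation}
This proves ii).

The nonnegative row vectors $P(t_n,s)K_n$ are obtained from one another by multiplication by $G_n$ on the right. Their distances $\rho_n'$ to the left Perron vector $(s^{(j-1)/N})_j$ of $\cH^\circ(s)$ are eventually finite and satisfy $\rho'_{n+1}\leq\vartheta\rho_n'+C\eta_n$. So $\rho_n'\to0$, and \eqref{block} gives iii).

Finally, take $p=z=1$ in \eqref{between}. On $[t_n,t_{n+1})$ the functions $\alpha_j=\ln(A_j/a_{j,n})$ are $O(\eta_n+\rho_{n+1})$, and their sum is zero. Integrating over this interval and using \eqref{close}, we obtain
\[
\int\Lambda=\int(\bar q-\dot\xi)+\frac1N\sum_j\int\alpha_j(q_j-\dot\xi)+O\bigl((\eta_n+\rho_{n+1})^2\bigr)=O(\eta_n^2+\rho_{n+1}^2).
\]
Summing over $n$ gives (c).
\end{proof}

\subsection{Proof of the equivalence and of the sum rule}
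We know that (a) implies (c), and that (b) and (c) are equivalent. Assume (b) and (c). For fixed $t$, let $h^{[t]}$ be the string which equals $h$ on $[0,t]$ and has the constant components $1/A_j(t)$ on $(t,\infty)$. Let $M^{[t]}$ be a Weyl matrix of $h^{[t]}$.

By \eqref{gauge}, the constant tail of $h^{[t]}$ has only one Weyl matrix, namely $KM^\circ K^{-1}$ with $K=\diag(y_j(t,1))$. Its Szeg\H{o} function is the constant $\cG(t,1)/y_1(t,1)$. Its first column at $s=1$ is proportional to $Y(t,1)$. So the Weyl solutions of $h$ and $h^{[t]}$ at $s=1$ coincide on $[0,t]$, and $e^{-\Gamma_{1,t}(1)}=y_1(t,1)$ for both strings. Proposition \ref{step} now gives
\begin{equation}\label{BS}
\sD^{[t]}(1)=e^{\xi(t)}\cG(t,1).
\end{equation}

By Lemma \ref{btoc}\,i), $W_p^{[t]}\to W_p$ on $(0,\infty)$ as $t\to\infty$. Write these functions as $\int_{[0,\infty]}\frac{1+\lambda}{\lambda+z}\dd\nu(\lambda)$. The finite measures $\nu$ then converge weakly on $[0,\infty]$, and their densities with respect to $\omega_p$ are $w_p^{[t]}\varphi_p$ and $w_p\varphi_p$. For a fixed finite measure $\omega$ on a compact metric space, the entropy $\nu\mapsto\int\ln(\mathrm{d}\nu/\mathrm{d}\omega)\dd\omega$ is weakly upper semicontinuous \cite[Section 5]{KS}. Together with \eqref{BS}, \eqref{monotone} and (c), this yields
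\[
\sD(1)\geq\limsup_{t\to\infty}\sD^{[t]}(1)=\lim_{t\to\infty}e^{\xi(t)}\cG(t,1)>0 .
\]
Thus (a) holds, and the three conditions are equivalent.

In view of \eqref{lower}, we have $e^{\xi(t)}\cG(t,1)\to\sD(1)$ when these conditions hold. When they fail, the limit and $\sD(1)$ are both zero. By \eqref{monotone}, this proves \eqref{sum}.

For another $s_0>0$, apply what has been proved to the string $(h_1,\ldots,h_{N-1},s_0h_N)$. Its Weyl matrix is $M(s_0s)$. The functions $\xi$ and $w_p(\lambda)$ are replaced by $s_0^{1/N}\xi$ and $s_0^{-1/N}w_p(s_0\lambda)$. Since the masses of the $\omega_p$ add up to $(N-1)/2$, we get the first assertion of Theorem \ref{sumrule} at $s_0$. \hfill$\Box$

\subsection{End of the proof of Theorems \ref{main} and \ref{sumrule}}
It remains to prove \eqref{strongY} and \eqref{strongP} under (a). By \eqref{gauge}, $\widehat\sD_t=\kappa_1(t)\sD_t$. So \eqref{Gamma} and \eqref{stepid} give
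\begin{equation}\label{factor}
\frac{y_j(t,s)}{\kappa_j(t)}\,e^{\xi(t)s^{1/N}}=\widehat F_{j1,t}(s)\,\frac{\sD(s)}{\widehat\sD_t(s)},\qquad s\in\Omega .
\end{equation}
By Lemma \ref{btoc}\,ii), the Stieltjes functions $\widehat F_{j1,t}$ tend to $s^{-(j-1)/N}$, locally uniformly in $\Omega$. For $s>0$, take the geometric mean of \eqref{factor} over $j$. The first assertion of Theorem \ref{sumrule} then shows that $\widehat\sD_t(s)\to1$.

The numbers $\widehat W_{p,t}(1)$ are bounded for large $t$. By \eqref{logplus}, so are the integrals $\int\ln^+\widehat w_{p,t}\dd\omega_p$. Since $\ln\widehat\sD_t(1)\to0$, the functions $\ln\widehat w_{p,t}$ are bounded in $L^1(\omega_p)$. For $s$ in a compact subset of $\Omega$, the kernels in \eqref{szegofun} are $O((1+r^2)^{-1})$. Hence $\ln\widehat\sD_t$ is locally bounded in $\Omega$. By Vitali's theorem, $\widehat\sD_t\to1$ locally uniformly, and \eqref{strongY} follows.

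Put $\widehat P_j=\kappa_jP_j/(\kappa_1P_1)$. We claim that $\widehat P_j(t,s)/s$ is a Stieltjes function of $s$ for $j\geq2$. Consider the reversed coefficients $\tilde h_j(\tau)=h_{N+1-j}(t-\tau)$, $0\leq\tau\leq t$. By \eqref{system}, the vector
\[
\tilde Y(\tau)=(P_1,\,P_N/s,\,P_{N-1}/s,\ldots,P_2/s)^\top(t-\tau,s)
\]
solves $\partial_\tau\tilde Y=-\tilde\cH\tilde Y$ with $\tilde Y(t)=(1,0,\ldots,0)^\top$. So $\tilde Y(0)$ is the first column of $\tilde T(t;s)$, and the claim follows from Proposition \ref{clamped}.

By Lemma \ref{btoc}\,iii), we now have $\widehat P_j\to s^{(j-1)/N}$ locally uniformly in $\Omega$. Since $P$ is the first row of $T$,
\[
1=y_1(0,s)=\sum_jP_jy_j=P_1y_1\sum_j\widehat P_j\widehat F_{j1,t},
\]
and the last sum tends to $N$. Combining this with \eqref{strongY} for $j=1$ gives \eqref{strongP}. \hfill$\Box$

\subsection{The dual string and applications to the cubic string}
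The \emph{dual string} is $h^*=(h_{N-1},\ldots,h_1,h_N)$. The bijection $I\mapsto\{N+1-l:l\notin I\}$ identifies the compound system of level $p$ for $h$ with that of level $N-p$ for $h^*$. It takes $[p]$ to $[N-p]$, and $[p-1]\cup\{p+1\}$ to $[N-p-1]\cup\{N-p+1\}$. Hence the two strings, clamped at any $t$, satisfy $W_p=W^*_{N-p}$. So the spectral measures of $h^*$ are $\sigma_{N-1},\ldots,\sigma_1$. Theorem \ref{main} for $h^*$ gives the asymptotics of the counterpart of the second family of biorthogonal polynomials. If $h^*=h$, then $\sigma_p=\sigma_{N-p}$ for every Weyl matrix.

\begin{proof}[Proof of Corollary \ref{cubic}]
Complete the graph of $x\mapsto m([0,x))$ with vertical segments at the atoms. Parametrize it as $(x(t),\mu(t))$ with $x+\mu=t$, and take $h=(\dot x,\dot x,\dot\mu)$. This is a Nikishin string with $h^*=h$, so $\sigma_1=\sigma_2$. We have $P_1=\phi$ and $P_2=\phi'$. The functions $\dot x$ and $\dot\mu$ are the densities of $\mathrm{d}x$ and $m$ with respect to $\mathrm{d}x+m$. Therefore $\int_0^t(\dot x^2\dot\mu)^{1/3}=\int_0^{x(t)}(m')^{1/3}$, and $t_n=x_n+m([0,x_n))$. Finally, $\kappa_3/\kappa_2=\kappa_2/\kappa_1$ forces $\kappa_2=1$. Now apply Theorem \ref{main} with $j=2$.
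\end{proof}

We close with two examples in which $L=\infty$. First let $m=\mathrm{d}x+m_{\rm s}$ with $m_{\rm s}$ singular. Then $x_n=n$ and $\delta_n=4m_{\rm s}([n,n+2))$. So $\sigma$ satisfies Szeg\H{o}'s condition exactly when $m_{\rm s}$ has finite mass.

Next let $m=(1+v)\dd x$ with $v\geq-1$ and $v\in L^2(0,\infty)$. From $1+v/3-(1+v)^{1/3}\leq v^2$ we get $\xi(\infty)=\infty$. By the inequality of the means, we also get $(8+\delta_n)^{1/3}\leq2+\int_{x_n}^{x_{n+2}}v^2\dd x$. Hence such a square integrable perturbation of the homogeneous cubic string has $\sigma'>0$ almost everywhere, and its solutions have the strong asymptotics of Corollary \ref{cubic}.

\end{document}
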